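\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\itshape}}
\makeatother

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Gil}{\mathcal{G}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Lil}{\mathcal{L}}
\newcommand{\htw}{\mathsf{h}}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
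\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-Concentration for Three Multipliers]{Exceptional Scales in the Subspace Theorem and the Non-Concentration of $\times2,\times3,\times5$ Invariant Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove that probability measures on the circle which are invariant under three multiplicatively independent integers give uniformly small mass to small punctured neighborhoods of the origin. No entropy assumption is made. It follows that weak limits of large finite orbits have no atoms. We also show that the semigroup generated by four distinct primes is a Kazhdan set. These statements were known for five multipliers and six primes. The case of two multipliers remains open.

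The arithmetic input is a subquadratic bound on the number of exceptional scales in a family of instances of the Subspace Theorem of unbounded dimension.

The proof uses successive minima, a product theorem with small gaps, Okounkov bodies and concentration inequalities for almost split filtrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $q_1,\ldots,q_d\geq2$ be multiplicatively independent integers, acting by multiplication on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. Furstenberg \cite{Furstenberg} proved that for $d\geq 2$ every irrational orbit is dense. He conjectured that Lebesgue measure is the only non-atomic invariant probability measure. The conjecture holds for ergodic measures of positive entropy \cite{Rudolph,Johnson}, and its analogue holds for certain large, infinitely generated semigroups \cite{EinsiedlerFish}. Little is known in zero entropy, see \cite{Hochman} for a recent topological result.

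We study a question about the collection of all invariant measures, including those on finite orbits: can a sequence of them create an atom in the limit? We write $\|x\|$ for the distance from $x$ to the nearest integer.

\subsection{Fractions with a Large Denominator}
For one multiplier atoms are easily created. The uniform measure on the $\times 2$ orbit of $1/(2^k-1)$ tends to the Dirac mass at $0$.

Now let $N$ be prime to $30$ and consider the orbit of $1/N$ under $2$, $3$ and $5$. It contains $\asymp(\log N)^3$ points below $N^{-1/2}$. To exclude an atom at $0$ one must know at least that the orbit is much longer than $(\log N)^3$. This is already a theorem in Diophantine approximation. It follows from the bounds of Bugeaud, Corvaja and Zannier for $\gcd(u-1,u'-1)$, with $u$ and $u'$ independent $S$-units \cite{BCZ,CZ}, which rest on the Subspace Theorem. But an orbit may also visit the origin at many different depths, each carrying a small amount of mass, and the qualitative Subspace Theorem does not control the total.

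\subsection{Counting Exceptional Scales}\label{sec:method}
Kadyrov \cite{Kadyrov} has recently shown how to sum over the depths when $d\geq5$. Fix $y\in\mathbb{R}$. A fraction $a/b$ with $|y-a/b|\approx e^{-M}/b$, whose denominator divides a power of $q_1\cdots q_d$, makes $\|q_1^{v_1}\cdots q_d^{v_d}y\|$ small on a polytope of exponents of diameter $O(M)$. The Subspace Theorem predicts that a cube of side $TM$ meets only $O(T)$ of these polytopes, which then fill a proportion $O(T^{1-d})$ of it. Suppose the prediction fails for at most $T^\beta$ dyadic values of $M$, the same ones for all $y$. Then the sum over all depths converges provided that
\begin{equation*}
\beta<d-1 .
\end{equation*}
The bound in \cite[Proposition 2.1]{Kadyrov} is $O(T^3\log T)$.

Three multipliers require $\beta<2$. The relative gain in the approximations is only $1/T$, and for such a gain the usual law of large numbers in Roth's method already calls for $T^2$ scales. In addition the number of variables is of order $T$. We overcome both losses.

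\subsection{Measures invariant under three multipliers}
\begin{theorem}\label{thm:nonconcentration}
Let $q_1,q_2,q_3\geq 2$ be multiplicatively independent integers. Let $\mathcal{M}$ be the set of Borel probability measures on $\mathbb{T}$ invariant under multiplication by each $q_i$. Then
\begin{equation*}
\lim_{\rho\to0}\ \sup_{\mu\in\mathcal{M}}\ \mu\{x \mid 0<\|x\|<\rho\}=0 .
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:atoms}
The function $\mu\mapsto\sum_x\mu\{x\}^2$ is weak-$*$ continuous on $\mathcal{M}$. In particular the non-atomic measures form a compact subset of $\mathcal{M}$, and every limit of invariant uniform measures on finite orbits of growing cardinality is non-atomic. Moreover, there is $c>0$ such that $|\widehat{\mu}(a)|\leq 1-c$ for every non-atomic $\mu\in\mathcal{M}$ and every integer $a\neq0$.
\end{corollary}

A set $\Lambda\subset\mathbb{Z}$ is a \emph{Kazhdan set} if there is $\kappa>0$ such that $\sup_{n\in\Lambda}\|A^nf-f\|\geq\kappa$ for every unitary operator $A$ without non-zero fixed vectors and every unit vector $f$. Badea and Grivaux \cite[Question 6.1]{BadeaGrivaux} asked whether $\{2^a3^b\}$ is a Kazhdan set.

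\begin{theorem}\label{thm:kazhdan}
The multiplicative semigroup generated by any four distinct primes is a Kazhdan set.
\end{theorem}

With five multipliers, respectively six primes, these results are in \cite[\S1.3]{Kadyrov}. As far as we know they are new for three and four multipliers and for four and five primes.

\subsection{Patterns and their realizations}
Let $S$ be a finite set of places of $\mathbb{Q}$ containing $\infty$, put $s=|S|$, and let $\mathbb{Z}_S$ be the ring of $S$-integers. A \emph{pattern} is a finite non-empty set $U$ with real weights $\omega_v(u)$, $v\in S$, $u\in U$, such that $\sum_v\omega_v(u)=1$ for each $u$. Its \emph{size} is
\begin{equation*}
g(U)\coloneqq\sum_{v\in S}\max_{u\in U}\omega_v(u) .
\end{equation*}
Notice that $|\omega_v(u)-\omega_v(u')|\leq g(U)-1$. A \emph{realization of $U$ at scale $M$} is a family of distinct numbers $\xi_u\in\mathbb{Z}_S$ such that
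\begin{equation*}
|\xi_u-\xi_{u'}|_v\leq 2\exp\bigl(-M\min(\omega_v(u),\omega_v(u'))\bigr)\qquad(v\in S,\ u,u'\in U).
\end{equation*}
Let $\mathcal{E}(T)$ be the set of $M\in\{1,2,4,\ldots\}$ at which some pattern with $g(U)\leq T$ and $|U|\geq 8T$ has a realization. We call its elements \emph{exceptional scales}. The pattern may change with the scale.

\subsection{Main Theorem: Subquadratic Bound on Exceptional Scales}
\begin{theorem}\label{thm:scales}
Put $c=1/(6s+18)$. For all integers $T$ which are large enough in terms of $S$,
\begin{equation*}
|\mathcal{E}(T)|\leq T^{2-c}.
\end{equation*}
\end{theorem}

\begin{remark}
The theorem bounds the number of exceptional scales and not their magnitude, so we obtain no effective rate in Theorem \ref{thm:nonconcentration}. For two multipliers the argument of \S\ref{sec:method} would need an exponent less than $1$. We do not reach this, and the question of Badea and Grivaux for $\{2^a3^b\}$ remains open.
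\end{remark}

\subsection{An Overview of the Proof}
Like \cite{Kadyrov}, we work in the framework of Faltings and W\"ustholz \cite{FW}. Given $m$ widely separated exceptional scales, one constructs a polynomial with a block of variables for each scale. The product formula forces it to vanish to high order, and the product theorem leads to a contradiction. If each block has $r$ variables, our product theorem makes us give up about $rm\log T$ scales. The direct choice is $r\approx T$ and $m\approx T^2$. We shall have $r\approx K^{3/4}$ and $m\approx T^2/K$, up to logarithms, where $K$ is at least a small power of $T$.

\paragraph{Almost split filtrations.}
A realization is a vector in $V=\Qbar^U/\Qbar\one$. Each place defines a filtration on the linear forms on $V$. Before we divide by the constants, all these filtrations are diagonal in one basis. Monomials of nearly equal weight therefore span a large space of auxiliary polynomials with no appeal to the law of large numbers. Probability is needed only for the small discrepancy between the true filtrations and the diagonal ones.

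\paragraph{Dimension reduction.}
A realization has unusually small twisted height, so the successive minima of $V$ must rise somewhere, say after the $j$th one. Let $W$ be the span of the first $j$ minimal vectors. A first auxiliary polynomial shows that at most scales every general projection of a point of $W$ to $r$ dimensions satisfies an equation of small degree and height. Differentiating with respect to the projection, we express the point by $r$ parameters. Although $W$ may have large dimension, we use it one point at a time.

\paragraph{Fewer blocks.}
A second auxiliary polynomial has to be non-zero on a given product of subvarieties containing the spaces $W$. On their coordinate rings the discrepancy can still be as large as $T$, but its mean is only about $T/K$. If $j$ is large this follows from the growth of the Hilbert function. If $j$ is small it follows from a careful choice of subpattern. Since the discrepancy has a sign, its variance is about $T^2/K$, and this many blocks suffice.

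\paragraph{Descent.}
The product theorem, applied in the $r$ parameters, replaces the subvarieties by smaller ones. This cannot happen more than $rm$ times.

\subsection{Organization of the paper}
In \S\ref{sec:setting} we state the results on heights and filtrations that we quote. In \S\ref{sec:product} we prove the product theorem. In \S\ref{sec:pattern} we attach a stable filtered space to each exceptional scale. The two auxiliary polynomials are constructed in \S\ref{sec:reduction} and \S\ref{sec:auxiliary}. In \S\ref{sec:descent} we prove Theorem \ref{thm:scales}, and in \S\ref{sec:measures} we deduce the results on measures.

\section{The General Setting}\label{sec:setting}
Vector spaces, varieties and polynomials are over $\Qbar$. Until the end of \S\ref{sec:descent}, implied constants depend only on $S$, the integer $T$ is large, and $o(1)$ refers to $T\to\infty$ unless we say otherwise.

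\subsection{Heights}
For a place $\nu$ of a number field $\mathbb{K}$ let $|\cdot|_\nu$ extend the standard absolute value on $\mathbb{Q}$, and put $\epsilon_\nu=[\mathbb{K}_\nu:\mathbb{Q}_\nu]/[\mathbb{K}:\mathbb{Q}]$. The height of a non-zero vector is $h(x)=\sum_\nu\epsilon_\nu\log\max_l|x_l|_\nu\geq0$. The height of a polynomial, or of a tuple of polynomials, is that of the vector of all coefficients. The height of a point $y\in\mathbb{A}^r$ is $h(1,y)$. The \emph{essential minimum} $\ess(Z)$ of an irreducible affine or projective variety is the infimum of the $H$ such that the points of height at most $H$ are Zariski dense in $Z$.

We use the absolute Siegel lemma in the following form. It follows from Zhang's theorem on successive minima \cite[Theorem 5.2]{Zhang}, see \cite[Lemme 4.7]{DP}, and Hadamard's inequality.

\begin{lemma}\label{lem:siegel}
A subspace of $\Qbar^N$ cut out by $R$ linear forms of height at most $H$ has a basis whose heights sum to at most $RH+N\log N+1$.
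\end{lemma}

Let $\delta=(\delta_1,\ldots,\delta_m)$ be positive integers. Give the line bundle $\mathcal{O}(\delta)$ on $(\mathbb{P}^r)^m$ the metric defined by the maximum norms, so that a point has height $\sum\delta_ih(y_i)$. Write $\ess_\delta$ for the corresponding essential minimum. An effective cycle $Y$ of pure dimension has a degree $\deg_\delta Y$ and a height $h_\delta(Y)\geq0$, both additive in $Y$. If a section $f$ with at most $N$ monomials meets $Y$ properly and $\dim Y>0$, the arithmetic B\'ezout inequality states that
\begin{equation}\label{eq:bezout}
\begin{gathered}
\deg_\delta(Y\cdot\divi f)=\deg_\delta Y,\\
h_\delta(Y\cdot\divi f)\leq h_\delta(Y)+(h(f)+\log N)\deg_\delta Y .
\end{gathered}
\end{equation}
For irreducible $Y$, Zhang's theorem gives
\begin{equation}\label{eq:zhang}
\ess_\delta(Y)\leq h_\delta(Y)/\deg_\delta Y\leq(\dim Y+1)\ess_\delta(Y).
\end{equation}
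For these facts see \cite{Zhang} and \cite[\S1]{ZhangSmall}.

\subsection{Filtrations}
A \emph{filtration} $\Fil$ on a finite dimensional space $Q$ is obtained from a basis with real weights by letting $\Fil(f)$ be the least weight of a basis vector occurring in $f$. Any basis which produces $\Fil$ in this way is \emph{adapted}. Two filtrations always have a common adapted basis. The \emph{mean} $\overline{\Fil}(Q)$ is the average weight in an adapted basis. Two filtrations are \emph{comparable} if one is pointwise at most the other.

Filtrations pass to subspaces, to tensor products and symmetric powers by adding weights, and to quotients by taking the maximum over preimages. An adapted basis of a quotient can be selected from the image of any adapted basis, with unchanged weights. We need the tensor product theorem for semistable filtered spaces in the following form.

\begin{theorem}[{\cite[Theorem 4.1]{FW}, \cite{Totaro}}]\label{thm:tensor}
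Let $Q$ carry finitely many filtrations. If the sum of their means is at least $\kappa$ on every non-zero quotient of $Q$, then it is at least $e\kappa$ on every non-zero quotient of $\Sym^eQ$.
\end{theorem}

\section{A Product Theorem with Small Gaps}\label{sec:product}
We need a version of Faltings' product theorem \cite{Faltings} in which the exponent in the gap condition depends on the dimension of one factor only. For products of lines this is a feature of Evertse's form of Roth's lemma \cite{Evertse}. The proof follows the method of those papers, which is also adapted in \cite{Kadyrov}.

A \emph{product} is a set $Z=Z_1\times\cdots\times Z_m$ with $Z_i\subset\mathbb{A}^r$ closed and irreducible. We put $\Pi(Z)=\prod\deg Z_i$ and note that $\ess_\delta(Z)=\sum\delta_i\ess(Z_i)$. A polynomial $F$ on $(\mathbb{A}^r)^m$ \emph{vanishes to index $\varepsilon$} at $p$ if $\partial^\alpha F(p)=0$ whenever $|\alpha_i|\leq\varepsilon\delta_i$ for all $i$. Here $\alpha_i$ is the part of $\alpha$ in the $i$th block of variables.

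\begin{proposition}\label{prop:product}
Let $0<\varepsilon\leq1$ and $\Theta=(2rm/\varepsilon)^5$. Assume $\delta_i\geq\Theta^{2r}\delta_{i+1}$ for all $i<m$. Let $F$ have degree at most $\delta_i$ in the $i$th block. Suppose that $F$ is not identically zero on a product $Z$ and vanishes to index $\varepsilon$ at $p\in Z$. Then there is a product $Z'\subset Z$ containing $p$, of codimension $c\geq1$ in $Z$, such that
\begin{align*}
\Pi(Z')&\leq\Theta^c\,\Pi(Z),\\
\Pi(Z')\ess_\delta(Z')&\leq\Theta^c\,\Pi(Z)\bigl(\ess_\delta(Z)+h(F)+\delta_1\bigr).
\end{align*}
\end{proposition}
\begin{proof}
Put $N=rm$ and $\varepsilon'=\varepsilon/(N+1)^2$. Let $\mathcal{D}_\tau$ be the set of $\partial^\alpha F/\alpha!$ with $|\alpha_i|\leq\tau\delta_i$ for all $i$, and let $B_\tau$ be its zero set.

\paragraph{Stable components.}
Let $\tau$ decrease from $\varepsilon$ to $0$ in $N+1$ equal steps and choose an increasing chain of irreducible components of $Z\cap B_\tau$ through $p$. Two consecutive ones coincide. So some $Z'\subsetneq Z$ containing $p$ is a component of $Z\cap B_\tau$ throughout an interval of length $\varepsilon/(N+1)$. The same argument within this interval gives a value $\tau$ and a common component $Y\supset Z'$ of $B_\tau$ and $B_{\tau+\varepsilon'}$. Every element of $\mathcal{D}_\tau$ vanishes to index $\varepsilon'$ at each point of $Y$. As $Z'$ is a component of $Z\cap Y$, it is a product if $Y$ is.

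\paragraph{The component $Y$ is a product.}
Suppose not, and let $z\in Y$ be a general point. Then $T_zY$ is not the sum of its intersections with the blocks. Hence some set $\mathcal{C}$ of coordinate directions is minimally dependent modulo $T_zY$ and meets at least two blocks. Let $i<i'$ be the first and last blocks it meets, in elements $x$ and $x'$, and let $J$ consist of all coordinates in the blocks from $i$ to $i'$. Extend $\mathcal{C}\setminus\{x\}$ to a maximal subset $\mathcal{B}\subset J$ independent modulo $T_zY$. Then $\mathcal{B}'=(\mathcal{B}\setminus\{x'\})\cup\{x\}$ is another such subset. Put $b=|\mathcal{B}|\leq2r(i'-i)$.

Let $\mathcal{Y}_z$ be the subscheme of $z+\Qbar^J$ defined by $\mathcal{D}_\tau$. It is a fiber of a coordinate projection of the scheme defined by $\mathcal{D}_\tau$, whose local ring at the generic point of $Y$ is Artinian. Since $z$ is general, $\mathcal{Y}_z$ is Cohen--Macaulay at $z$, and its support is smooth there with tangent space $T_zY\cap\Qbar^J$. Both $z+\Qbar^{\mathcal{B}}$ and $z+\Qbar^{\mathcal{B}'}$ are transversal to the support. They therefore meet $\mathcal{Y}_z$ at $z$ with the same length, namely the multiplicity of $\mathcal{Y}_z$ along its support.

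Write $\delta(y)=\delta_l$ for a coordinate $y$ in the $l$th block. By B\'ezout's theorem on $(\mathbb{P}^1)^b$ the first length is at most $b!\prod_{y\in\mathcal{B}}\delta(y)$. In the second slice the monomials centered at $z$ with exponents at most $\varepsilon'\delta(y)/r$ are independent modulo $\mathcal{D}_\tau$. So the length is at least $\prod_{y\in\mathcal{B}'}\varepsilon'\delta(y)/r$. This gives $\delta_i/\delta_{i'}\leq(Nr/\varepsilon')^b<\Theta^{2r(i'-i)}$, a contradiction.

\paragraph{Degree and height.}
Write $Z'=\prod Z'_i$, with $Z_i'$ of codimension $c_i$ in $Z_i$. Intersect the closure of $Z$ successively with $f_1,\ldots,f_c$, keeping at each step only the components containing $Z'$. We take each $f_l$ to be a linear combination of $\mathcal{D}_\tau$ whose coefficients are roots of unity, chosen so that the intersection is proper. This is possible because $Z'$ is a component of $Z\cap B_\tau$. We end with $eZ'$, where $e$ is the Samuel multiplicity of $(f_1,\ldots,f_c)$ in $\mathcal{O}_{Z,Z'}$ \cite[\S7.1]{Fulton}. By \eqref{eq:bezout} and \eqref{eq:zhang} the ratio $\theta=\deg_\delta Z/(e\deg_\delta Z')$ satisfies
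\begin{equation}\label{eq:theta}
\theta\geq1,\qquad \ess_\delta(Z')\leq\theta\bigl((N+1)\ess_\delta(Z)+N(h(F)+3N\delta_1)\bigr).
\end{equation}

Let $\mathfrak{m}_i$ be the maximal ideal of $\mathcal{O}_{Z_i,Z_i'}$ and $k_i=\lfloor\varepsilon'\delta_i\rfloor+1$. The $f_l$ vanish to index $\varepsilon'$ along $Z'$, so they lie in the ideal generated by the $\mathfrak{m}_i^{k_i}$. Choose $c_i$ elements generating a reduction of $\mathfrak{m}_i$. Their $k_i$th powers, taken for all $i$, generate a reduction of that ideal. Hence $e\geq\prod k_i^{c_i}$. Since
\begin{equation*}
\deg_\delta Z=(\dim Z)!\;\Pi(Z)\prod_i\frac{\delta_i^{\dim Z_i}}{(\dim Z_i)!},
\end{equation*}
we get $\theta\leq(N/\varepsilon')^c\,\Pi(Z)/\Pi(Z')$. Both claims follow from \eqref{eq:theta}.
\end{proof}

\section{The Filtered Space of a Pattern}\label{sec:pattern}
Put
\begin{equation*}
L=T^{1/(s+3)},\qquad M_0=\exp\bigl(T^2L^{-1/5}\bigr).
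\end{equation*}
For a pattern $U$ with $n$ elements let $\widetilde{V}=\Qbar^U$, with coordinates $y_u$, and let $V=\widetilde{V}/\Qbar\one$. For $v\in S$ define the filtration $\Fil_v$ on $\widetilde{V}^*$ by giving $y_u$ the weight $\omega_v(u)$. Fix $u_v\in U$ maximizing $\omega_v$. The forms $y_u-y_{u_v}$, $u\neq u_v$, with weights $\omega_v(u)$, are an adapted basis of the subspace $V^*$. Together with $y_{u_v}$ they are an adapted basis of $\widetilde{V}^*$.

Call a pair $u,u'$, and the form $y_u-y_{u'}$, \emph{short} if $\sum_v|\omega_v(u)-\omega_v(u')|\leq T/L$, and \emph{long} otherwise. Let $\Lil$ be the filtration on $V^*$ which is $0$ on the non-zero elements of the span of the short forms and $-1$ outside this span.

\subsection{Stable Subpatterns}
\begin{lemma}\label{lem:stable}
Every pattern of size at most $T$ with at least $8T$ elements contains a subpattern $U$ with $2\leq n\leq9T$ and $g(U)\leq n$, such that every non-zero quotient $Q$ of $V^*$ satisfies
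\begin{equation}\label{eq:stable}
\sum_v\overline{\Fil_v}(Q)+L\,\overline{\Lil}(Q)\geq\frac14 .
\end{equation}
\end{lemma}
\begin{proof}
Split the given pattern into at most $N=(2sL)^s$ boxes within which all pairs are short. For a non-empty subset $U'$ meeting $b$ boxes put
\begin{equation*}
\alpha(U')=\frac14-\frac{b}{8N},\qquad\psi(U')=\alpha(U')|U'|+\min\Bigl(\frac{|U'|}4,L\Bigr)+\frac14 .
\end{equation*}
The inequality $g(U')<\psi(U')$ holds when $|U'|\geq8T$ and fails for singletons. Let $U$ be a minimal subset satisfying it. Then $2\leq n\leq9T$ and $g(U)\leq n$.

\paragraph{Partitions.}
The short pairs generate an equivalence relation on $U$. We claim that there is only one class, or every class has at least $4L$ elements. If $n\leq T/(sL)$ all pairs are short. Otherwise $n\geq12LN$. If a box met $U$ in a non-empty set of fewer than $4L$ elements, removing them would change $\psi$ by at least $(n-4L)/(8N)-L\geq0$, against minimality. The claim follows, as classes are unions of such intersections.

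Let $U=U_1\sqcup\cdots\sqcup U_p$, and let $p'$ be the number of parts in the finest partition coarser than both this one and the partition into classes. We have
\begin{equation}\label{eq:partition}
\sum_lg(U_l)-g(U)\geq\tfrac14(p-1)+L(p'-1).
\end{equation}
Indeed, for $p\geq2$ minimality gives $g(U_l)\geq\psi(U_l)$. Also $\alpha(U_l)\geq\alpha(U)$, and the claim gives $\sum_l\min(|U_l|/4,L)\geq\min(n/4,L)+L(p'-1)$.

\paragraph{Reduction to partitions.}
The extremal subspaces turn out to come from partitions, as in the related situation of \cite[\S15]{EF}. Write $Q=(Y/\Qbar\one)^*$ with $\one\in Y\subset\widetilde{V}$. Let $A\subset\widetilde{V}$ be the algebra of functions constant on classes, and put
\begin{equation*}
\varphi(Y)=\dim Y\sum_v\overline{\Fil_v}(Y^*)-\tfrac14\dim Y-L\dim(Y\cap A).
\end{equation*}
Inequality \eqref{eq:stable} says that $\varphi(Y)\geq\varphi(\Qbar\one)$. The function $\varphi$ takes finitely many values. It is submodular, because the dimension of the intersection with a fixed subspace is supermodular. So among the subspaces containing $\one$ it has a largest minimizer $Y$.

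If $f\in Y$ vanishes nowhere on $U$, then $f^{-1}Y$ contains $\one$, and the first two terms of $\varphi$ agree on $Y$ and $f^{-1}Y$. If also $f\in A$, so does the third, and $f^{-1}Y=Y$. Such $f$ span $Y\cap A$, so $(Y\cap A)Y\subset Y$. For any nowhere vanishing $f\in Y$ we now have $Y\cap A\subset f^{-1}Y$, and again $f^{-1}Y=Y$. Thus $Y$ is an algebra, and it consists of the functions constant on the parts of a partition. Then $\varphi(Y)=\sum_lg(U_l)-p/4-Lp'$, and \eqref{eq:partition} finishes the proof.
\end{proof}

\subsection{Successive Minima}
From now on a \emph{scale} means an element $M\geq M_0$ of $\mathcal{E}(T)$. For each scale we fix a pattern as in Lemma \ref{lem:stable} with a realization $\xi$, and we fix all the further choices below. For $0\neq x\in V$ put $\htw(x)=\sum_\nu\epsilon_\nu\log\|x\|_\nu$, where
\begin{equation*}
\|x\|_\nu=\begin{cases}\max_{u}e^{M\omega_v(u)}|x_u-x_{u_v}|_\nu&\text{if $\nu$ lies over }v\in S,\\ \max_{u,u'}|x_u-x_{u'}|_\nu&\text{otherwise.}\end{cases}
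\end{equation*}
We have $\htw(\xi)\leq s\log2$, and the indicator function of any $u\in U$ has $\htw\leq M$. The bases $\{y_u-y_{u_v}\}$ are related by unimodular substitutions, and their weights sum to $n-g(U)$. The absolute Minkowski theorem of Roy and Thunder \cite{RT}, see \cite[Proposition 9.2]{EF}, states that the successive infima of $\htw$ then sum to $M(n-g(U))+O(n^2)$. Choose a basis $b_1,\ldots,b_{n-1}$ of $V$ attaining them to within $1$, ordered by height. Put $\lambda_l=\htw(b_l)/M$ for $l<n$, and $\lambda_n=g(U)$. Then
\begin{equation}\label{eq:minima}
\begin{gathered}
\lambda_1\leq o(1),\qquad\tfrac15\leq\lambda_{n-1}\leq1+1/M,\\
\sum_{l\leq n}\lambda_l=n+o(1),\qquad\sum_{l<n}|1-\lambda_l|\leq n .
\end{gathered}
\end{equation}
The lower bound for $\lambda_{n-1}$ follows from \eqref{eq:stable} with $Q=V^*$. We write $W_l=\langle b_1,\ldots,b_l\rangle$.

The realization is not used again. Adding to the $\omega_v$ constants with sum zero changes neither $\htw$ nor $\sum_v\Fil_v$. So we fix $u_0\in U$ and assume $\omega_v(u_0)=1/s$, which gives $|\omega_v|\leq T$. The forms $y_u-y_{u_0}$ are the \emph{standard coordinates} on $V$, used to measure heights. We put $t=y_{u_0}$.

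\begin{lemma}\label{lem:rise}
For each scale there are $K\in[L,9T]$, taken from a fixed set of $O(\log T)$ values, and $j<n$, with the following properties. We have $\lambda_j\leq1/32$, and either $K=L$ or $K\leq j$. Put $r=2\lceil K^{3/4}\rceil$ and $\lambda_*=\max(\lambda_j,-2n/r)$. If $j+r<n$ then
\begin{equation}\label{eq:rise}
\gamma\coloneqq\sum_{l=j}^{j+r}(\lambda_l-\lambda_*)\gg K^{1/2}/\log T .
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda^\circ_l$ be the point of $[0,1/32]$ nearest to $\lambda_l$ for $l<n$, and let $\lambda_l^\circ=1/32$ for $l\geq n$. By \eqref{eq:minima} there is a power of two $k<n$ with $\lambda^\circ_{2k}-\lambda^\circ_k\gg1/\log T$. Put $K=\max(k,L)$. Covering $[k,2k]$ by $O(K^{1/4})$ intervals of length $r/2$, we find $j\geq k$ with $\lambda^\circ_{j+r/2}-\lambda_j^\circ\gg K^{-1/4}/\log T$. In particular $j<n$ and $\lambda_j<1/32$. This proves \eqref{eq:rise} if $\lambda_*=\lambda_j$. Otherwise the last inequality in \eqref{eq:minima} gives $\gamma\geq2n-n>r$.
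\end{proof}

We write $W=W_j$. Given $K$, put $m=\lceil T^2K^{-1}(\log T)^5\rceil$. We call $M_1<\cdots<M_m$ a \emph{separated tuple} if these scales have the same $K$ and $M_{i+1}\geq T^{400r}M_i$. Objects attached to $M_i$ receive the index $i$, and the space $W$ attached to $M_i$ is denoted $W^{(i)}$. Notice that
\begin{equation}\label{eq:budget}
r\leq T,\qquad rm\ll T^2L^{-1/4}(\log T)^5,\qquad T^{O(rm+T)}=M_0^{o(1)}.
\end{equation}
On a tensor product over $i$ we always multiply the weights in the $i$th factor by $M_i$ before adding them.

\subsection{The Product Formula}
\begin{lemma}\label{lem:liouville}
Fix a separated tuple. Let $F_v$, $v\in S$, be multihomogeneous forms on $\prod V_i$ of a common multidegree with entries at most $d$, and let $H$ be the height of the tuple $(F_v)_v$. Let $x_{il}\in V_i$ be non-zero vectors, at most $2n_i$ for each $i$. Suppose that a monomial $X^\alpha$ has the same non-zero coefficient in all the polynomials $F_v(\sum_lX_{1l}x_{1l},\ldots,\sum_lX_{ml}x_{ml})$. Then
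\begin{equation*}
\sum_v\Fil_v(F_v)\leq\sum_{i,l}\alpha_{il}\htw_i(x_{il})+H+T^{O(1)}d .
\end{equation*}
\end{lemma}
\begin{proof}
At a place $\nu$ over $v\in S$, expand $F_v$ in the forms $y_u-y_{u_v}$. The absolute value of the coefficient is at most $e^{-\Fil_v(F_v)}\prod\|x_{il}\|_\nu^{\alpha_{il}}$ times the $\nu$-adic maximum norm of the tuple. At archimedean places there is a further factor $T^{O(md)}$. At the remaining places we use $F_\infty$ and obtain the same bound without the exponential. Apply the product formula.
\end{proof}

\section{Dimension Reduction}\label{sec:reduction}
Fix a scale. Divide the standard coordinates into $x=(x_1,\ldots,x_j)$ and $z=(z_1,\ldots,z_{n-1-j})$, so that $x$ is a system of coordinates on $W$. For a $j$-tuple $a$ of roots of unity let $P_a=(a,z_a)$ be the corresponding point of $W$. Suppose $j+r<n$, and let $\pi$ be an $r\times(n-1-j)$ matrix of roots of unity. We call $(a,\pi)$ \emph{general} if $P_a\notin W_{j-1}$ and $(x,\pi z)$ is a system of coordinates on $W_{j+r}$. The second condition excludes only a proper closed set of matrices.

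\begin{definition}
A scale is \emph{tame} if $j+r\geq n$, or if for every general pair $(a,\pi)$ there is a non-zero polynomial $G$ in $r$ variables with
\begin{equation*}
G(\pi z_a)=0,\qquad\deg G\leq T^{27},\qquad h(G)\leq MM_0^{-1/2}.
\end{equation*}
Otherwise it is \emph{wild}.
\end{definition}

\subsection{The First Auxiliary Polynomial}
\begin{proposition}\label{prop:wild}
There is no separated tuple of wild scales.
\end{proposition}
\begin{proof}
Suppose there is one. For each $i$ fix a general pair $(a_i,\pi_i)$ for which no $G$ exists.

\paragraph{Two systems of coordinates.}
We omit the index $i$ in this paragraph. Let $\phi_1,\ldots,\phi_{j-1}$ be the forms $x_l/a_l-x_1/a_1$, $l\geq2$, and let $\phi_j=x_1/a_1$. Let $\phi_{j+1},\ldots,\phi_{j+r}$ be the entries of $\pi z$, take $\phi_{j+r+1},\ldots,\phi_{n-1}$ among the $z_l$, and put $\phi_n=t$. As the pair is general, we can choose and order the forms within these groups so that $\phi_1,\ldots,\phi_l$ are coordinates on $W_l$ for every $l<n$. We permute the rows of $\pi$ accordingly. The substitutions between the $\phi_l$ and the $y_u$ have height $T^{O(1)}$.

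For $l<n$ let $b'_l\in W_l$ be defined by $\phi_1=\cdots=\phi_{l-1}=0$ and $\phi_l=1$. Then $b_j'=P_a$. The coordinates $\phi'_l$ dual to this basis of $V$ satisfy
\begin{equation}\label{eq:triangular}
\phi_l=\phi_l'+\sum_{l'<l}\phi_l(b'_{l'})\phi'_{l'} .
\end{equation}
Put $I=\{j,\ldots,j+r\}$. Let $\lambda'_l=\lambda_*$ for $l\in I$, and $\lambda'_l=\lambda_l$ for the other $l\leq n$. By \eqref{eq:minima},
\begin{equation}\label{eq:moments}
\sum_l\lambda_l'=n-\gamma+o(1),\qquad\sum_l(\lambda'_l)^2\ll T^2 .
\end{equation}

\paragraph{Construction.}
Let $D$ be a large multiple of $M_m$. Put $d_i=n_iD/M_i$, $\bar n=\sum n_i$ and $\gamma_0=\min\gamma_i$. Let $\mathcal{R}$ be the space of forms of multidegree $(d_i)$ on $\prod\widetilde{V}_i$. A monomial in the $y_u$ has a weight vector in $\mathbb{R}^S$ whose entries are $O(mT^2D)$ and sum to $\bar nD$. Hence some cube of side $D$ contains the weight vectors of at least $T^{-O(1)}\dim\mathcal{R}$ monomials. Every $F$ in their span $\mathcal{R}_0$ satisfies
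\begin{equation}\label{eq:window}
\sum_v\Fil_v(F)\geq(\bar n-s)D .
\end{equation}

Next consider a uniformly random monomial $\phi^\alpha\in\mathcal{R}$ and the variable $\Lambda(\alpha)=\sum_{i,l}M_i\lambda'_{il}\alpha_{il}$. As $D\to\infty$ the law of $\Lambda/D$ tends to that of a linear function on a product of simplices. By \eqref{eq:moments} the limit has mean at most $\bar n-m\gamma_0+o(m)$ and variance $O(mT^2)$. It is log-concave, so it exceeds its mean by $u$ standard deviations with probability at most $e^{1-u}$ \cite[Lemma 5.7]{LV}. By \eqref{eq:rise} we have $\sqrt{m}\gamma_0/T\gg(\log T)^{3/2}$. Therefore at most $\frac12\dim\mathcal{R}_0$ monomials violate
\begin{equation}\label{eq:typical}
\Lambda(\alpha)\leq(\bar n-m\gamma_0/2)D .
\end{equation}
Lemma \ref{lem:siegel} gives $0\neq F\in\mathcal{R}_0$, of height $T^{O(1)}d_1$, all of whose monomials in the $\phi_{il}$ satisfy \eqref{eq:typical}.

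\paragraph{Vanishing.}
Write $F=\sum_eF_et^e$, where the $F_e$ are forms on $\prod V_i$. Let $e$ be lexicographically maximal with $F_e\neq0$. This coefficient is unchanged if we expand in the $y_{u_v}$ instead of the $t_i$. So \eqref{eq:window} gives
\begin{equation*}
\sum_v\Fil_v(F_e)\geq(\bar n-s)D-\sum_iM_ie_i\,g(U_i).
\end{equation*}
Apply Lemma \ref{lem:liouville} to the bases $b_{il}$, noting that $T^{O(1)}d_1\leq D$. With $\alpha_{in_i}=e_i$, every monomial $\alpha$ of $F_e$ in the dual coordinates satisfies
\begin{equation}\label{eq:support}
\sum_{i}\sum_{l\leq n_i}M_i\lambda_{il}\alpha_{il}\geq(\bar n-s-1)D .
\end{equation}
The coordinate dual to $b_l$ is a combination of the $\phi'_{l'}$ with $l'\geq l$. Hence \eqref{eq:support} also holds for the monomials of $F_e$ in the $\phi'_{il}$.

Grade the forms on each $V_i$ by the degree in each $\phi_l$, $l\notin I$, and by the total degree in the $\phi_l$, $l\in I$. Order the grades lexicographically, one factor after another and with larger $l$ first. The top component of $F_e$ is a monomial in the variables outside $I$ times a non-zero form $F^\flat$ in the variables indexed by $I$. Its height is $T^{O(1)}d_1$. By \eqref{eq:triangular} the top component in the $\phi'$ has the same grade, with $F^\flat$ replaced by $F^\flat\circ A$. Here $A$ is the $I\times I$ part of \eqref{eq:triangular}, and its first column in the $i$th factor is $(1,\pi_iz_{a_i})$.

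The value of $\Lambda$ depends only on $e$ and the grade. Subtracting \eqref{eq:typical} from \eqref{eq:support}, we see that every monomial $\beta$ of $F^\flat\circ A$ satisfies
\begin{equation*}
\sum_iM_i\sum_{l\in I_i}(\lambda_{il}-\lambda_{i*})\beta_{il}\geq(m\gamma_0/2-s-1)D\geq mD .
\end{equation*}
We have $\lambda_j-\lambda_*\leq0$, and $\lambda_l-\lambda_*\leq n$ on $I$. So for each $\beta$ there is an $i$ with $\sum_{l>j_i}\beta_{il}\geq d_i/n_i^2>T^{-3}d_i$. After setting $\phi_{ij_i}=1$, this says that $F^\flat$ vanishes to index $T^{-3}$ at $(\pi_iz_{a_i})_i$, with respect to $\delta_i=d_i$.

\paragraph{Finishing the proof.}
Apply Proposition \ref{prop:product} with $Z=(\mathbb{A}^r)^m$, for which $\Pi(Z)=1$ and $\ess_\delta(Z)=0$. Here $\Theta\leq T^{26}$. Some factor $Z_i'\ni\pi_iz_{a_i}$ has codimension $c_i\geq1$ and degree at most $\Theta^{c_i}$. By \eqref{eq:budget},
\begin{equation*}
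\ess(Z'_i)\leq T^{O(rm)}d_1/d_i\leq M_iM_0^{-1+o(1)} .
\end{equation*}
Put $\Delta=T^{27}\geq r\Theta$. By Chardin's bound \cite{Chardin}, the Hilbert function of $Z_i'$ in degree $\Delta$ is at most $\deg Z_i'\binom{\Delta+r-c_i}{r-c_i}<\binom{\Delta+r}{r}$. So the space of polynomials of degree at most $\Delta$ vanishing on $Z_i'$ is non-zero. It is cut out by evaluation at $T^{O(r)}$ points of height at most $\ess(Z_i')+1$. By Lemma \ref{lem:siegel} it contains a polynomial of height at most $M_iM_0^{-1+o(1)}$. This contradicts the choice of $(a_i,\pi_i)$.
\end{proof}

\subsection{Parametrization at Tame Scales}
The next step is Kronecker's device of differentiating with respect to a generic projection.

\begin{proposition}\label{prop:param}
Let $M$ be tame and $P_a\notin W_{j-1}$. There are a polynomial map $\Psi_a\colon\mathbb{A}^r\to V$, of degree at most $T^{27}$ and height at most $MM_0^{-1/3}$, and a point $p_a\in\mathbb{A}^r$, such that $\Psi_a(p_a)$ is a non-zero multiple of $P_a$.
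\end{proposition}
\begin{proof}
If $j+r\geq n$ take $\Psi_a(Y)=(a,Y_1,\ldots,Y_{n-1-j})$. Otherwise consider the polynomials $G(\pi z)$ in the variables $z$ which tameness provides, for all $\pi$ with $(a,\pi)$ general. Select from them a basis $G_1,G_2,\ldots$ of their span. Regard
\begin{equation*}
H(\pi z)=\sum_lc_lG_l(z)
\end{equation*}
as a linear system for the $c_l$ and the coefficients of a polynomial $H$ of degree at most $T^{27}$. It has $T^{O(T)}$ equations and unknowns, and its entries are polynomials in $\pi$. It has a non-zero solution for a Zariski dense set of $\pi$, hence over $\Qbar(\pi)$. Cramer's rule gives a solution $H(\pi;Y)\in\Qbar[\pi,Y]$ of degree $T^{O(T)}$ in $\pi$ and of height at most $T^{O(T)}MM_0^{-1/2}$. It is non-zero because the $G_l$ are independent. Since $G_l(z_a)=0$,
\begin{equation}\label{eq:kronecker}
H(\pi;\pi z_a)=0\quad\text{identically in }\pi .
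\end{equation}

Replacing $H$ by a suitable derivative in $Y$, we may keep \eqref{eq:kronecker} and assume that $\partial_{Y_k}H(\pi;\pi z_a)$ is not identically zero for some $k$. Differentiating \eqref{eq:kronecker} gives $\partial_{\pi_{kl}}H+z_{a,l}\,\partial_{Y_k}H=0$ at $(\pi;\pi z_a)$, for all $l$. Fix a matrix $\pi$ of roots of unity with $\partial_{Y_k}H(\pi;\pi z_a)\neq0$, and put
\begin{equation*}
p_a=\pi z_a,\qquad\Psi_a(Y)=\bigl(\partial_{Y_k}H(\pi;Y)\,a,\ (-\partial_{\pi_{kl}}H(\pi;Y))_l\bigr).
\end{equation*}
The height bound follows from \eqref{eq:budget}.
\end{proof}

\section{Auxiliary Polynomials on Subvarieties}\label{sec:auxiliary}
In the first two subsections we fix a scale and an irreducible variety $X\subset\mathbb{P}(V)$ containing $\mathbb{P}(W)$. For $\tau>0$ and $d\geq1$ let $\mathfrak{a}\subset\Sym V^*$ be the ideal of polynomials whose derivatives of order less than $\tau d$ vanish on the cone over $X$. Define
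\begin{equation}\label{eq:Q}
Q^\tau=\bigoplus_{e=0}^dt^e\,(\Sym V^*/\mathfrak{a})_{d-e}.
\end{equation}
This is the quotient of $\Sym^d\widetilde{V}^*$ by the degree $d$ part of the ideal generated by $\mathfrak{a}$. Let $\bar e$ be the mean of $e/d$, each summand being weighted by its dimension. We shall compare $Q^\tau$ for two nearby values of $\tau$. A comparison of dimensions for different orders of vanishing is also used in \cite{Kadyrov}.

\subsection{Growth of the Hilbert Function}
\begin{lemma}\label{lem:hilbert}
Let $0<\tau'<\tau$. As $d\to\infty$,
\begin{equation*}
\dim Q^\tau\leq\bigl((\tau/\tau')^n+o(1)\bigr)\dim Q^{\tau'},\qquad\bar e\leq\frac1{j+1}+o(1).
\end{equation*}
\end{lemma}
\begin{proof}
Choose affine coordinates $(\zeta,\sigma)$ on $\mathbb{P}(V)$, centered at a smooth point of $X$, in which $X$ is locally a graph $\zeta=\varphi(\sigma)$. Expand a polynomial as a power series in the monomials $(\zeta-\varphi(\sigma))^\alpha\sigma^\beta$. Its leading exponent is the least $(\alpha,\beta)$ that occurs, ordered first by $|\alpha|$ and then lexicographically. This defines a valuation with value group $\mathbb{Z}^{n-2}$ and one dimensional leaves. Let $\Gamma_k$ be the set of leading exponents of polynomials of degree at most $k$. Then $\dim(\Sym V^*/\mathfrak{a})_k$ is the number of elements of $\Gamma_k$ with $|\alpha|<\tau d$.

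The closure $\Delta$ of $\bigcup_k\Gamma_k/k$ is a convex body, and $|\Gamma_k|\sim\vol(\Delta)k^{n-2}$. This is the basic theorem on Okounkov bodies \cite{KK,LM}. Thus $\Gamma_k$ contains almost all lattice points of $k\Delta$. For $k/d\to x$ we obtain
\begin{equation*}
d^{2-n}\dim(\Sym V^*/\mathfrak{a})_k\to f(x,\tau)\coloneqq\vol\bigl(x\Delta\cap\{|\alpha|\leq\tau\}\bigr).
\end{equation*}
If a leading exponent has $\alpha_l>0$, then $\partial/\partial\zeta_l$ lowers $\alpha_l$ by one and changes no other entry. So $\Delta$ is stable under moving the coordinates $\alpha_l$ towards $0$. For $\theta\geq1$, the map $(\alpha,\beta)\mapsto(\alpha/\theta,\beta)$ shows that $f(x,\theta\tau)\leq\theta^nf(x,\tau)$, which gives the first claim. The map $(\alpha,\beta)\mapsto(\alpha,\theta\beta)$ shows that $f(x,\tau)/x^{\dim X}$ is non-decreasing in $x$. Hence the mean of $1-x$ for the weight $f(x,\tau)$ on $[0,1]$ is at most $1/(\dim X+2)\leq1/(j+1)$.
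\end{proof}

\subsection{Approximate Splittings}
Let $\Fil_v'$ be the filtration on $\widetilde{V}^*=V^*\oplus\Qbar t$ which is the direct sum of $\Fil_v$ on $V^*$ and the weight $0$ on $t$. Then $\Fil'_v\leq\Fil_v$. Both pass to $Q=Q^\tau$, where all the following means are taken. Put $\theta=d^{-1}\sum_v\overline{\Fil_v'}$.

\begin{proposition}\label{prop:split}
For large $d$ we have $\theta\geq1/9$, and there are filtrations $\Gil_v,\Hil_v$ on $Q$ with weights in $[-Td,Td]$ such that the following holds.
\begin{enumerate}
\item The $\Gil_v$, $v\in S$, have a common adapted basis, and $\sum_v\Gil_v=d$ on each of its elements.
\item Each $\Hil_v$ is comparable with $\Gil_v$ and with $\Fil'_v$, and the means of these three filtrations differ by $O(\theta dT/K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Extend $\Lil$ to $Q$ by giving $t$ the weight $0$, and put $\bar\ell=-\overline{\Lil}/d\geq0$. Apply \eqref{eq:stable} and Theorem \ref{thm:tensor} to each summand of \eqref{eq:Q}. With Lemma \ref{lem:hilbert} we get
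\begin{equation}\label{eq:slope}
\theta\geq\tfrac14(1-\bar e)+L\bar\ell\geq\tfrac19+L\bar\ell .
\end{equation}
We also use that $T/K\geq1/9$.

\paragraph{The case $K\leq j$.}
Choose a basis of $Q$ consisting of monomials in the $y_u$, and define $\Gil_v$ by their weights. Put $\Hil_v=\Fil_v$, which dominates both $\Gil_v$ and $\Fil'_v$. The decomposition \eqref{eq:Q} remains valid with $y_{u_v}$ in place of $t$, and it is then compatible with $\Fil_v$. Hence
\begin{equation*}
\sum_v(\overline{\Hil_v}-\overline{\Fil'_v})=g(U)\bar ed\leq Td/j,\qquad\sum_v(\overline{\Hil_v}-\overline{\Gil_v})\leq\theta d+Td/j .
\end{equation*}
All terms of these sums are non-negative, so (2) follows.

\paragraph{The case $K=L$.}
Choose a basis of $V^*$ adapted to $\Lil$ and consisting of forms $y_u-y_{u'}$, those of $\Lil$-weight $0$ being short. Give $y_u-y_{u'}$ the $\Gil_v$-weight $\omega_v(u)$ and the $\Hil_v$-weight $\min(\omega_v(u),\omega_v(u'))$. Give $t$ the weights $1/s$ and $0$. Among the monomials in these forms and $t$ choose a basis of $Q$ adapted to $\Lil$, so that the average number of long factors is $\bar\ell d$. Define $\Gil_v$ and $\Hil_v$ by the weights of this basis. Then $\Hil_v\leq\Gil_v$ and $\Hil_v\leq\Fil_v'$. By \eqref{eq:slope},
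\begin{equation*}
\sum_v(\overline{\Gil_v}-\overline{\Hil_v})\leq d(1+T/L+T\bar\ell)\ll\theta dT/L .
\end{equation*}
The sum $\sum_v(\overline{\Fil'_v}-\overline{\Hil_v})$ exceeds this one by $(\theta-1)d$, and (2) follows.
\end{proof}

\subsection{The Second Auxiliary Polynomial}
\begin{proposition}\label{prop:aux}
Fix a separated tuple and irreducible varieties $X_i\subset\mathbb{P}(V_i)$ containing $\mathbb{P}(W^{(i)})$. Assume
\begin{equation*}
\eta\coloneqq\frac1{M_1}+\sum_i\frac{\ess(X_i)}{M_i}\leq M_0^{-1/5}.
\end{equation*}
Let $D$ be a sufficiently large multiple of $M_m$ and put $d_i=D/M_i$. Then there is a multihomogeneous form $F$ on $\prod V_i$, of degree at most $d_i$ in the $i$th factor and of height at most $T^{O(1)}\eta D$, with the following properties. It is not identically zero on $\prod X_i$, and $\partial^\beta F$ vanishes on $\prod W^{(i)}$ whenever $|\beta_i|\leq T^{-5}d_i$ for all $i$.
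\end{proposition}
\begin{proof}
Put $\tau=1/32$ and $\tau'=(1-T^{-4})\tau$. Let $\mathcal{Q}=\bigotimes Q_i^\tau$ and $\mathcal{Q}'=\bigotimes Q_i^{\tau'}$, formed in the degrees $d_i$. Then $\mathcal{Q}'$ is a quotient of $\mathcal{Q}$, and $\dim\mathcal{Q}'\geq\frac12\dim\mathcal{Q}$ by Lemma \ref{lem:hilbert}. Put $\Sigma=\sum\theta_i\geq m/9$.

\paragraph{Concentration.}
Consider one of the $2s$ pairs $(\Hil_v,\Gil_v)$ and $(\Hil_v,\Fil_v')$. In each $Q_i^\tau$ choose a basis adapted to both members. On a random basis vector, the difference of the two weights divided by $d_i$ has constant sign, is bounded by $2T$, and has mean $O(\theta_iT/K)$. Its variance is therefore $O(\theta_iT^2/K)$. By Bernstein's inequality, the sum of these $m$ independent variables is within $\Sigma/(8s)$ of its mean except with probability $2\exp(-c'\Sigma K/T^2)$, where $c'=c'(S)>0$. Notice that $\Sigma K/T^2\gg(\log T)^5$.

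The resulting estimate for the difference of the two filtrations on $\mathcal{Q}$ holds on the whole span of the typical basis tensors. Intersecting the $2s$ spans, we obtain a subspace $\mathcal{Q}_0$ of codimension at most $e^{-(\log T)^2}\dim\mathcal{Q}$ on which
\begin{equation}\label{eq:concentration}
\Fil'_v\geq\Gil_v+\overline{\Fil'_v}(\mathcal{Q})-\overline{\Gil_v}(\mathcal{Q})-\frac{\Sigma D}{4s}\qquad(v\in S).
\end{equation}

\paragraph{Choice of a cube.}
Sort the common adapted basis of the $\Gil_v$ on $\mathcal{Q}$ according to the cube of side $D$ which contains the weight vector. There are $T^{O(1)}$ cubes. The span $\mathcal{Q}_1$ belonging to one of them has an image of dimension at least $T^{-O(1)}\dim\mathcal{Q}$ in $\mathcal{Q}'$. The same is then true of $\mathcal{Q}_0\cap\mathcal{Q}_1$. The entries of the lower corner of the cube sum to at least $(m-s)D$, while $\sum_v\overline{\Gil_v}(\mathcal{Q})=mD$ and $\sum_v\overline{\Fil_v'}(\mathcal{Q})=\Sigma D$. By \eqref{eq:concentration} there are numbers $w_v$ such that $\Fil'_v\geq w_v$ on $\mathcal{Q}_0\cap\mathcal{Q}_1$ and
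\begin{equation}\label{eq:gain}
\sum_vw_v\geq\tfrac34\Sigma D-sD\geq mD/13 .
\end{equation}

\paragraph{Lifts of small height.}
For each $v$, the subspace $\{\Fil'_v\geq w_v\}$ of $\mathcal{Q}$ has a basis consisting of monomials of weight at least $w_v$ in the $t_i$ and the forms $y_u-y_{u_v}$. Let $\widetilde{F}_v$ be an unknown linear combination of these monomials. We require all the $\widetilde{F}_v$ to have the same image in $\mathcal{Q}$.

The dual of $\mathcal{Q}$ is spanned by the following functionals: take the coefficient of a monomial in the $t_i$, apply $\partial^\beta/\beta!$ with $|\beta_i|<\tau d_i$, and evaluate at points of the $X_i$ of height at most $\ess(X_i)+1$. So we have at most $s\dim\mathcal{Q}$ unknowns and at most $s\dim\mathcal{Q}$ equations, each of height at most $T^{O(1)}\eta D$. In the basis of solutions given by Lemma \ref{lem:siegel}, at least $T^{-O(1)}\dim\mathcal{Q}$ elements have non-zero image in $\mathcal{Q}'$. As $\log\dim\mathcal{Q}$ grows only like $\log D$, one of these has height at most $T^{O(1)}\eta D$.

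Choose a monomial in the $t_i$ whose coefficient in this solution survives in $\mathcal{Q}'$, and let $F_v$ be its coefficient in $\widetilde{F}_v$. Then $\Fil_v(F_v)\geq w_v$. The derivatives $\partial^\beta F_v$ with $|\beta_i|<\tau d_i$ are independent of $v$ on the product of the cones over the $X_i$. Finally, some $F=\partial^{\beta'}F_\infty/\beta'!$ with $|\beta_i'|<\tau'd_i$ is not identically zero there.

\paragraph{Vanishing.}
Suppose that $\partial^\beta F_\infty$ does not vanish on $\prod W^{(i)}$ for some $\beta$ with $|\beta_i|<\tau d_i$. Apply Lemma \ref{lem:liouville} to the vectors $b_{i1},\ldots,b_{ij_i}$, which have $\htw_i\leq M_i/32$, together with the standard basis vectors, which have $\htw_i\leq M_i$ and occur with exponents $\beta$. We get
\begin{equation*}
\sum_vw_v\leq\frac{mD}{32}+\frac{mD}{32}+T^{O(1)}\eta D,
\end{equation*}
which contradicts \eqref{eq:gain}. Since $\tau-\tau'\geq T^{-5}$, the form $F$ is as required.
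\end{proof}

\section{Upper Bound for the Number of Exceptional Scales}\label{sec:descent}
\subsection{The Descent}
\begin{proposition}\label{prop:tame}
There is no separated tuple of tame scales.
\end{proposition}
\begin{proof}
Suppose there is one. The maps $\Psi_{i,a}$ of Proposition \ref{prop:param} need not depend algebraically on $a$, so we use ultrafilters to speak of a general $a$. For each $i$ fix an ultrafilter $\mathcal{U}_i$ on the $j_i$-tuples of roots of unity which contains the complement of every proper Zariski closed subset. ``Almost all $a$'' refers to $\mathcal{U}_i$. For $\mathbf{a}=(a_1,\ldots,a_m)$ it refers to the iterated ultrafilter: for almost all $a_1$, for almost all $a_2$, and so on. The $i$th projection of a set containing almost all $\mathbf{a}$ belongs to $\mathcal{U}_i$.

\paragraph{An extremal family.}
Let $C=C(S)$ be a large constant and $\kappa=M_0^{-1/4}$. Consider families of irreducible varieties $Z_{i,a}\subset\mathbb{A}^r$ containing $p_{i,a}$, defined for each $i$ and almost all $a$. We require that $Z_{i,a}$ has codimension $c_i$, degree $N_i$ and essential minimum at most $\kappa_iM_i$, where $c_i,N_i,\kappa_i$ are independent of $a$ and
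\begin{equation}\label{eq:state}
\Bigl(\kappa+\sum_i\kappa_i\Bigr)\prod_iN_i\leq\kappa\,T^{C\sum c_i}.
\end{equation}
One such family is $Z_{i,a}=\mathbb{A}^r$. Choose one with $\sum c_i$ maximal, and put $\eta_0=\kappa+\sum\kappa_i$. As $\sum c_i\leq rm$, \eqref{eq:budget} gives $\eta_0\leq M_0^{-1/4+o(1)}$.

\paragraph{The varieties $X_i$.}
The forms $f$ on $V_i$ such that $f\circ\Psi_{i,a}$ vanishes on $Z_{i,a}$ for almost all $a$ are the homogeneous elements of a prime ideal. Let $X_i\subset\mathbb{P}(V_i)$ be its variety. Each such $f$ vanishes at $P_a$ for a Zariski dense set of $a$, so $X_i\supset\mathbb{P}(W^{(i)})$. For almost all $a$ the set $\Psi_{i,a}(Z_{i,a})$ lies in the cone over $X_i$. The non-zero images of points of height at most $\kappa_iM_i+1$, for these $a$, are Zariski dense in $X_i$. Therefore $\ess(X_i)\leq T^{O(1)}\eta_0M_i$.

Let $F$ be given by Proposition \ref{prop:aux}, and put $F_{\mathbf{a}}=F(\Psi_{1,a_1},\ldots,\Psi_{m,a_m})$. This polynomial has degree at most $\delta_i=T^{27}d_i$ in the $i$th block and height at most $T^{O(1)}\eta_0D$. It vanishes to index $T^{-32}$ at $(p_{i,a_i})_i$.

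For almost all $\mathbf{a}$ it is not identically zero on $Z_{\mathbf{a}}=\prod Z_{i,a_i}$. To see this, write $F=\sum_lf_l\otimes F_l$ on $\prod X_i$, with the $F_l$ linearly independent on $\prod_{i>1}X_i$ and $f_1\neq0$ on $X_1$. For almost all $a_1$ there is $y\in Z_{1,a_1}$ with $f_1(\Psi_{1,a_1}(y))\neq0$. Then $F(\Psi_{1,a_1}(y),\cdot)$ is non-zero on $\prod_{i>1}X_i$, and we continue by induction.

\paragraph{A smaller family.}
Apply Proposition \ref{prop:product} to $F_{\mathbf{a}}$ and $Z_{\mathbf{a}}$. The gap condition holds because $\Theta\leq T^{171}$. For almost all $\mathbf{a}$ we obtain a product $Z'_{\mathbf{a}}=\prod Z'_{i,\mathbf{a}}$ through $(p_{i,a_i})_i$, of codimension $c\geq1$ in $Z_{\mathbf{a}}$, with
\begin{equation*}
\Bigl(2\kappa+\sum_i\frac{\ess(Z'_{i,\mathbf{a}})}{M_i}\Bigr)\Pi(Z'_{\mathbf{a}})\leq T^{171c+O(1)}\,\eta_0\prod_iN_i .
\end{equation*}
The implied constant does not depend on $C$, so we may assume that the exponent is at most $Cc$. Round each $\ess(Z'_{i,\mathbf{a}})/M_i$ up to a multiple of $\kappa/m$. The rounded values, the degrees and the codimensions of the factors range over a finite set. Hence they are constant on a set containing almost all $\mathbf{a}$. For each $i$ and each $a$ in the $i$th projection of this set, choose $\mathbf{a}$ in the set with $a_i=a$, and replace $Z_{i,a}$ by $Z'_{i,\mathbf{a}}$. The new family satisfies \eqref{eq:state} and has larger $\sum c_i$, a contradiction.
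\end{proof}

\subsection{Proof of Theorem \ref{thm:scales}}
There are at most $2T^2L^{-1/5}$ powers of two below $M_0$. Fix one of the $O(\log T)$ values of $K$. By Propositions \ref{prop:wild} and \ref{prop:tame}, neither the wild nor the tame scales with this value contain a separated tuple. So there are $O(rm\log T)$ of them. By \eqref{eq:budget},
\begin{equation*}
|\mathcal{E}(T)|\leq2T^2L^{-1/5}+O\bigl(T^2L^{-1/4}(\log T)^7\bigr)\leq T^2L^{-1/6}=T^{2-c}.
\end{equation*}
This proves the theorem.\qed

\section{Non-Concentration of Invariant Measures}\label{sec:measures}
The deductions in this section follow those of Kadyrov \cite[\S\S1.3, 3, 4]{Kadyrov}, with Theorem \ref{thm:scales} as the new input. Let $S$ consist of $\infty$ and the primes dividing $q_1q_2q_3$. Implied constants may now depend on the $q_i$.

\subsection{Counting Cells}
For $\mathbf{v}\in\mathbb{R}_{\geq0}^3$ and a prime $p\in S$ put $z_p(\mathbf{v})=\sum_iv_i\ord_p(q_i)\log p$. The linear map $z=(z_p)_p$ is injective, by multiplicative independence. Fix $y\in\mathbb{R}$. For $\xi\in\mathbb{Z}_S$ with reduced denominator $\den\xi$ put
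\begin{equation*}
z_p(\xi)=\ord_p(\den\xi)\log p,\qquad\dep\xi=-\log\bigl(3\,|y-\xi|\den\xi\bigr)\in(-\infty,\infty].
\end{equation*}
The \emph{cell} of $\xi$ is the set of $\mathbf{v}$ such that $z_p(\mathbf{v})\geq z_p(\xi)$ for all $p$ and $\sum_p(z_p(\mathbf{v})-z_p(\xi))\leq\dep\xi$. We call $\dep\xi$ its \emph{depth}. A non-empty cell has diameter $O(\dep\xi)$.

Distinct cells are disjoint. Indeed, at a common point $\mathbf{v}$ the distance $|\xi-\xi'|$ would be at least $\exp(-\sum z_p(\mathbf{v}))$ and at most two thirds of that number. Write $q^{\mathbf{v}}=\prod q_i^{v_i}$. If $\mathbf{v}$ is integral and $\|q^{\mathbf{v}}y\|<\rho\leq1/3$, then $\mathbf{v}$ lies in a cell of depth at least $\log(1/3\rho)$, and $\|q^{\mathbf{v}}y\|=q^{\mathbf{v}}|y-\xi|$.

\begin{lemma}\label{lem:cells}
There are $M_*$ and numbers $\eta_M\geq0$, indexed by the powers of two $M\geq M_*$, with $\sum\eta_M<\infty$, such that the following holds for all $y$ and all $R\geq M\geq M_*$. The cube $[0,R]^3$ meets
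\begin{equation*}
O\bigl(\eta_M(R/M)^3+R/M\bigr)
\end{equation*}
cells with depth in $[M,2M)$, and $O(1)$ cells of depth at least $R$.
\end{lemma}
\begin{proof}
Consider the $\xi$ with depth in $[M,2M)$ whose cells meet a given cube of side $BM$, where $B\geq1$. Give them the weights $\omega_p=-z_p(\xi)/M$ and $\omega_\infty=1+M^{-1}\log\den\xi$. They form a pattern, and they realize it at scale $M$. Its size is at most $C_0B$ for a fixed integer $C_0$. So there are $O(B)$ of them unless $M\in\mathcal{E}(C_0B)$.

Fix a power of two $B_0$ such that Theorem \ref{thm:scales} holds for $T\geq C_0B_0$. Let $M_*$ be a power of two exceeding all elements of $\mathcal{E}(C_0B_0)$. For $M\geq M_*$ let $B_M$ be the least power of two $B\geq B_0$ with $M\in\mathcal{E}(C_0B)$, or $\infty$ if there is none. Put $\eta_M=B_M^{-2}$. Summing over powers of two,
\begin{equation*}
\sum_M\eta_M\leq\sum_{B\geq B_0}B^{-2}(C_0B)^{2-c}<\infty .
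\end{equation*}
Let $B$ be the smaller of $B_M/2$ and the least power of two which is at least $\max(B_0,R/M)$. Covering $[0,R]^3$ by cubes of side $BM$ gives the count $O(B+(R/M)^3B^{-2})$, which proves the first claim.

A cell which meets the cube and whose depth is a large multiple of $R$ contains $(R,R,R)$. There is at most one such cell. The other depths above $R$ lie in $O(1)$ dyadic ranges, to which the first claim applies with a larger cube.
\end{proof}

\subsection{Mass Near the Origin}
\begin{proof}[Proof of Theorem \ref{thm:nonconcentration}]
Let $0<\rho'<\rho$, with $\rho$ small. For $y\in\mathbb{R}$ and a large integer $R$ we count the integral $\mathbf{v}\in[0,R)^3$ with $\rho'\leq\|q^{\mathbf{v}}y\|<\rho$. A cell with depth in $[M,2M)$ contains $O(M^3)$ of them. Within one cell $\log q^{\mathbf{v}}$ is confined to an interval of length $\log(\rho/\rho')$. So any cell also contains only $O_{\rho'}(\min(\dep\xi,R)^2)$ of them. Use the first bound against the term $\eta_M(R/M)^3$ in Lemma \ref{lem:cells}, and the second against the other terms. The total is
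\begin{equation*}
O\Bigl(R^3\sum_{2M>\log(1/3\rho)}\eta_M\Bigr)+O_{\rho'}(R^2).
\end{equation*}
Integrate against $\mu\in\mathcal{M}$ and use invariance. Let $R\to\infty$ and then $\rho'\to0$. This gives
\begin{equation*}
\mu\{0<\|x\|<\rho\}\ll\sum_{2M>\log(1/3\rho)}\eta_M,
\end{equation*}
which tends to $0$ with $\rho$ and does not depend on $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:atoms}]
For $\mu\in\mathcal{M}$ let $\mu'\in\mathcal{M}$ be the law of the difference of two independent samples. Then $\mu'\{0\}=\sum_x\mu\{x\}^2$. By Theorem \ref{thm:nonconcentration} this is the uniform limit, as $\rho\to0$, of the continuous functions $\mu\mapsto\int\max(0,1-\|x\|/\rho)\,d\mu'$. This proves continuity. For the uniform measure on $N$ points the sum equals $1/N$.

If $\mu$ is non-atomic and $a\neq0$, the image of $\mu'$ under multiplication by $a$ is invariant and non-atomic, and its first Fourier coefficient is $|\widehat{\mu}(a)|^2$. At least half of its mass lies outside a fixed neighborhood of $0$, which gives the last claim.
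\end{proof}

\subsection{Kazhdan Sets}
Let $q_1,q_2,q_3$ now be distinct primes. Let $A_R(y)$ be the average of $\|q^{\mathbf{v}}y\|^2$ over the integral $\mathbf{v}\geq0$ with $q_i^{v_i}\leq e^R$ for all $i$.

\begin{lemma}\label{lem:one-cell}
There is $c_1>0$ such that, for all large $R$ and all $y$ with $A_R(y)<c_1$, some $\xi\in\mathbb{Z}_S$ satisfies $\den\xi\leq e^{R/10}$ and $|y-\xi|\leq e^{-R}$.
\end{lemma}
\begin{proof}
Use the coordinates $x=z(\mathbf{v})/R$, in which we average over the unit cube. The cells take the form $\{x\geq a,\ \sum x_p\leq b\}$. Fix a small $\theta>0$, and call a cell \emph{large} if it meets the cube and has depth at least $\theta R$. For large $R$ there are $O(1/\theta)$ large cells, by Lemma \ref{lem:cells}. The same lemma shows that for small $\rho=\rho(\theta)$ the cells with depth in $[\log(1/3\rho),\theta R)$ cover a volume $O(\theta^2)$ of the cube. If $\|q^{\mathbf{v}}y\|<\rho\leq1/(3q_1q_2q_3)$, the cell containing $\mathbf{v}$ contains $\mathbf{v}+[0,1]^3$. Hence, with $c_1=\rho^2\theta^2$, the large cells cover the cube up to a volume $O(\theta^2)$.

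Put $N=\lceil\theta^{-3/2}\rceil$ and $u=(1,1,1)/(2N)$. For $x\in[0,1/30]^3$ consider the chain $x,x+u,\ldots,x+Nu$. The $x$ whose chain is not contained in the union of the large cells have volume $O(N\theta^2)$. Two distinct cells are disjoint, so their parameters satisfy $\sum_p\max(a_p,a_p')>\min(b,b')$. The points of the first which $u$ moves into the second therefore lie in a simplex of diameter $O(1/N)$. So the $x$ whose chain steps from one large cell to another have volume $O(N\theta^{-2}N^{-3})$. Both volumes tend to $0$ with $\theta$. Thus some chain lies in a single cell. Its first point gives the bound on $\den\xi$, and its last point the bound on $|y-\xi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kazhdan}]
Let $\Lambda$ be the semigroup. Apply Lemma \ref{lem:one-cell} to each of the four triples of primes, with a common $c_1$. If all four averages at $y$ are less than $c_1$, the four fractions are within $2e^{-R}<e^{-R/5}$ of one another, so they coincide. No prime belongs to all four triples, so the common fraction is an integer and $\|y\|\leq e^{-R}$. Hence for each $y\notin\mathbb{Z}$ the sum of the four averages is at least $c_1$ for all large $R$. By Fatou's lemma, every probability measure $\sigma$ on $\mathbb{T}$ with $\sigma\{0\}=0$ satisfies
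\begin{equation*}
\sup_{n\in\Lambda}\int\|nx\|^2\,d\sigma(x)\geq c_1/4 .
\end{equation*}
Take for $\sigma$ the spectral measure of a unit vector $f$ under a unitary operator $A$ without non-zero fixed vectors. Then $\|A^nf-f\|^2\geq16\int\|nx\|^2\,d\sigma(x)$, and the theorem follows.
\end{proof}

\end{document}
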